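# The sharp Schwarz–Pick lemma for harmonic maps of the ball, and the Khavinson problem for all $L^p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For harmonic maps $u$ from the unit ball of $\mathbb R^n$, $n\ge3$, into the unit ball of a Banach space, we find the exact maximum of $|\nabla\|u\||(x)$ for every point $x$ and every prescribed value $u(x)$. This sharpens a theorem of Chen and Hamada and, already for scalar functions, Liu's solution of the Khavinson conjecture. We also solve the Khavinson problem for $L^p$ boundary data, for every $1\le p\le\infty$. For $p>1$, its prescribed-value version holds exactly when $p\ge 2(n-1)/(n-2)$.

## 1. Known and new results

Let $B$ and $S$ be the unit ball and sphere of $\mathbb R^n$, $n\ge3$. Let $\sigma$ be normalized surface measure, and let $P[f]$ be the Poisson integral of $f$. We write $x=re$ with $0\le r<1$ and $e\in S$. For a direction $\ell\in S$ we write $t=\ell\cdot e$. Put
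$$m=\frac{n-2}2,\qquad k=\frac{n-2}{n},\qquad 
\rho_r(z)=\frac{\Gamma(n/2)}{\sqrt\pi\,\Gamma(\frac{n-1}2)}\,\frac{(1-z^2)^{(n-3)/2}}{(1-2rz+r^2)^{m}}.$$
As shown in §2, $\rho_r$ is a probability density on $[-1,1]$ with mean $kr$. Following [CH], set
$$|\nabla\|u\||(x)=\limsup_{x'\to x}\frac{\big|\|u(x')\|-\|u(x)\|\big|}{|x'-x|}.$$
For real-valued $u$ this equals $|\nabla u(x)|$.

### Previous results

Chen and Hamada [CH, Theorem 2.1] proved that harmonic maps of $B$ into the unit ball of real $\ell_p^\nu$, $1<p<\infty$, satisfy
$$|\nabla\|u\||(x)\le\frac{K(r)}{1-r^2},\qquad K(r)=n\int_{-1}^1|z-kr|\,\rho_r(z)\,dz.\tag{1}$$
The scalar case is the Khavinson conjecture. Liu [L1] proved it after work of Marković [Ma], Kalaj [Ka] and Melentijević [Me].

Unlike the classical Schwarz–Pick lemma, (1) does not involve $u(x)$. In the disc, the sharp value-dependent bound is known [C], and conformal invariance reduces it to $x=0$. That reduction is unavailable for $n\ge3$.

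Liu [L2] conjectured a value-dependent bound, which Khalfallah, Purtić and Mateljević [KPM] disproved using the sharp estimate at $x=0$. For maps into Euclidean balls they proved
$$|\nabla|u||(x)\le\frac n2\,\frac{1-|u(x)|^2}{1-r},\tag{2}$$
and they asked whether, for scalar $u$, $1-r$ can be replaced by $1-r^2$. Burgeth [B] obtained value-dependent bounds for the *radial* derivative. Xu, Yu and Huo [XYH] proved Lipschitz estimates in hyperbolic metrics for positive and for bounded harmonic functions.

For $L^p$ boundary data, the Khavinson problem asks whether the gradient and the radial derivative have the same sharp constant. This was known in the ball for $p=1,2$ [KM1] and $p=\infty$ [L1], and in the half-space for $p=1,2,\infty$ [KM2]. Its hyperbolic-harmonic analogue fails for some $p$ [CKM].

### New results

For $0\le\tau\le1$ define $s(\tau)\in[-1,1]$ by $\int_{-1}^{s(\tau)}\rho_r=\tau$. Put
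$$\Lambda(\tau)=\int_{-1}^{s(\tau)}(kr-z)\rho_r(z)\,dz,\qquad M(r,a)=2n\,\Lambda\Big(\frac{1-a}2\Big)\quad(0\le a<1).$$

**Theorem 1.** Let $Y\neq\{0\}$ be a real or complex Banach space, and let $u:B\to Y$ be harmonic with $\|u\|<1$. Then
$$|\nabla\|u\||(x)\le\frac{M(r,\|u(x)\|)}{1-r^2}.\tag{3}$$
For every $x\in B$ and every $b\in Y$ with $\|b\|<1$, equality is attained by a map with $u(x)=b$.

If $Y=\mathbb R$ and $x\ne0$, equality holds if and only if $u=\pm(1-2P[\mathbf 1_E])$, where $E$ is a spherical cap centred at $e$ with $0<P[\mathbf 1_E](x)\le\frac12$.

For each $r$ we have $M(r,a)\le K(r)$, with equality for exactly one $a$ (see §3). So (3) strictly improves (1) at every other value of $\|u(x)\|$.

**Corollary 2.** Under the same hypotheses,
$$|\nabla\|u\||(x)\le\frac{n+(n-2)r}{2}\cdot\frac{1-\|u(x)\|^2}{1-r^2},\tag{4}$$
and the first factor is best possible for every $r$. For $n=3$, the sharp bound (3) is
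$$|\nabla\|u\||(x)\le\frac{3+r\|u(x)\|}{2}\cdot\frac{1-\|u(x)\|^2}{1-r^2}.\tag{5}$$

Inequality (4) is strictly stronger than (2) for $x\neq0$. It also shows that the optimal constant in the question of [KPM] is $n-1$. The bound (5) was known for the radial derivative of a scalar function [B, KPM].

The underlying principle holds for the full differential and for any compact convex target.

**Theorem 3.** Let $\Omega$ be a compact convex subset of a finite-dimensional normed space, and let $b\in\Omega$. Let $\mathcal H$ be the class of harmonic maps $u:B\to\Omega$ with $u(x)=b$, and put $D_\ell=\{\partial_\ell u(x):u\in\mathcal H\}$. Then
$$D_\ell\subset\tfrac{1+t}2D_e+\tfrac{1-t}2D_{-e}.$$
Consequently $\sup_{\mathcal H}\|Du(x)\|=\sup_{\mathcal H}\|\partial_eu(x)\|$.

**Theorem 4.** Let $u=P[f]$ with $f\in L^p(\sigma)$ real, and let $1/p+1/q=1$.

**(a)** For every $1\le p\le\infty$, the best constant $C$ in $|\partial_\ell u(x)|\le C\|f\|_p$ is a nondecreasing function of $|t|$. In particular, for $p>1$ we have the sharp inequality
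$$|\nabla u(x)|\le\frac{n\,\|f\|_p}{(1-r^2)^{1+(n-1)/p}}\left(\int_{-1}^1|z-kr|^q(1-2rz+r^2)^{\frac{n(q-1)}2}\rho_r(z)\,dz\right)^{1/q}.$$
The same monotonicity holds in a half-space, with $e$ the unit normal.

**(b)** Let $1<p\le\infty$ and $\mathcal A=\{P[f]:\|f\|_p\le1,\ P[f](x)=a\}$. The identity
$$\sup_{u\in\mathcal A}|\nabla u(x)|=\sup_{u\in\mathcal A}|\partial_eu(x)|$$
holds for all $x\ne0$ and all $a$ with $\mathcal A\neq\emptyset$ if and only if $p\ge\frac{2(n-1)}{n-2}$.

The change of variables in §2 is standard [Ma, Me, CKM]. The idea of proving convexity in $t$ is due to Liu, who used Gegenbauer expansions, and the use of caps as extremals follows Burgeth. The main new ingredient is Lemma 5. It represents the derivative kernel by a random variable that is *affine* in $t$.

## 2. Harmonic measure as a mixture of circles

Fix $x=re$. For $\eta\in S$ put $w=|\eta-x|^2$, and let
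$$\zeta=T\eta=x-(1-r^2)\frac{\eta-x}{w}$$
be the other endpoint of the chord from $\eta$ through $x$. The map $T$ is a conformal involution of $S$ with dilation factor $(1-r^2)/w$. It exchanges caps centred at $e$ with caps centred at $-e$.

For the Poisson kernel $P=P(x,\zeta)=(1-r^2)|\zeta-x|^{-n}$ we obtain $P=(1-r^2)^{1-n}w^{n/2}$ and
$$\frac{\nabla_xP}{P}=-\frac{2x}{1-r^2}+n\frac{\zeta-x}{|\zeta-x|^2}=-\frac{n}{1-r^2}(\eta-kx).\tag{6}$$
Moreover, for $1\le q<\infty$,
$$P^q\,d\sigma(\zeta)=(1-r^2)^{(1-n)(q-1)}\,w^\beta\,d\sigma(\eta),\qquad \beta=\frac{n(q-1)}2-m.\tag{7}$$
Put $d\mu=w^{-m}d\sigma$. If $u=P[f]$ and $g=f\circ T$, then
$$u(x)=\int g\,d\mu,\qquad -\frac{1-r^2}{n}\,\partial_\ell u(x)=\int g(\eta)\,(\eta\cdot\ell-krt)\,d\mu(\eta).\tag{8}$$
Taking $f=1$ shows that $\mu$ is a probability measure with barycentre $kx$. Under $\mu$, the coordinate $z=\eta\cdot e$ has density $\rho_r$.

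Choose a two-dimensional subspace containing $e$ and $\ell$, with orthonormal coordinates in which $e=(1,0)$. Let $y$ be the orthogonal projection of $\eta$ onto it. Under $\sigma$, the point $y$ has density $\frac m\pi(1-|y|^2)^{m-1}$ in the unit disc. Since
$$w=1+r^2-2ry_1=1-|y|^2+|y-x|^2,$$
we have
$$Q:=\frac{1-|y|^2}{w}\in[0,1].$$
For $0\le v\le1$ put $R(v)=\sqrt{(1-v)(1-r^2v)}$. Expanding both sides gives
$$1-|y|^2-vw=R(v)^2-|y-vx|^2.\tag{9}$$

**Lemma 5.**

(a) Under $\mu$ we have $y=Qx+R(Q)(\cos\theta,\sin\theta)$, where $(Q,\theta)\in(0,1)\times\mathbb R/2\pi\mathbb Z$ has law
$$d\nu=mQ^{m-1}\,dQ\,\frac{d\theta}{2\pi}.$$

(b) For $-m\le\beta\le0$, the planar projection of $w^\beta d\sigma$ is a positive mixture of uniform measures on circles with centres on $\mathbb Re$.

*Proof.* (a) For $0<v<1$, the Cauchy–Schwarz inequality gives $rv+R(v)<1$. So the circle $|y-vx|=R(v)$ lies in the unit disc, and by (9) it is the level set $\{Q=v\}$. Thus $(Q,\theta)$ are coordinates on the disc punctured at $x$. The Jacobian of $(Q,\theta)\mapsto y$ is
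$$RR'+rR\cos\theta=-\tfrac12(1+r^2)+r^2Q+rR\cos\theta=-\frac w2.$$
Hence the law of $y$ is
$$\frac m\pi\,\frac{(1-|y|^2)^{m-1}}{w^m}\,dy=\frac m\pi\,\frac{Q^{m-1}}w\cdot\frac w2\,dQ\,d\theta=d\nu .$$

(b) The case $\beta=-m$ is (a), and the case $\beta=0$ follows from polar coordinates. For $-m<\beta<0$ and $|y|<1$, identity (9) and Euler's beta integral give
$$\int_0^1v^{-\beta-1}\big(R(v)^2-|y-vx|^2\big)_+^{m+\beta-1}dv=\mathrm B(-\beta,m+\beta)\,(1-|y|^2)^{m-1}w^\beta .$$
Here the integrand is taken to be zero where the bracket is not positive. For each $v$ it is supported in the unit disc and rotationally symmetric about $vx$. ∎

## 3. The function $\Lambda$

Write $\rho=\rho_r$. From the definition,
$$\Lambda(0)=\Lambda(1)=0,\qquad\Lambda'(\tau)=kr-s(\tau),\qquad\Lambda''(\tau)=-\frac1{\rho(s(\tau))}.\tag{10}$$

**Lemma 6.**

(i) $\Lambda(\tau)\ge\Lambda(1-\tau)$ for $0<\tau<\frac12$, with strict inequality if $r>0$.

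(ii) $\Lambda(\tau)\le(1+kr)\,\tau(1-\tau)$ for $0\le\tau\le1$.

(iii) If $n=3$, then $\Lambda(\tau)=\tau(1-\tau)\big(1+\frac r3(1-2\tau)\big)$.

*Proof.* For $n=3$, the substitution $z=v+\frac r2(1-v^2)$ turns $\rho(z)\,dz$ into $dv/2$ on $[-1,1]$. Thus $s(\tau)=2\tau-1+2r\tau(1-\tau)$. Integrating (10) gives (iii), which implies (i) and (ii) in this dimension.

Now let $n\ge4$. Then $\rho$ is a constant multiple of $(F/w)^m$, where
$$F(z)=(1-z^2)^{\gamma},\qquad\gamma=\tfrac{n-3}{n-2}\in(0,1),\qquad w(z)=1+r^2-2rz.$$
We have $F=1-\sum_{j\ge1}c_jz^{2j}$ with all $c_j>0$. Hence $F''<0$, and $F'''$ is odd and negative on $(0,1)$. Since $(F'w-Fw')'=F''w<0$ and $\rho(\pm1)=0$, there is a point $z_0$ with $\rho'>0$ on $(-1,z_0)$ and $\rho'<0$ on $(z_0,1)$.

(i) The case $r=0$ follows by symmetry, so let $r>0$. We use a classical skewness argument, comparing slopes at points of equal density.

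For $0<c<\rho(z_0)$, let $z_1(c)<z_2(c)$ be the two solutions of $\rho=c$. For some $\lambda>0$, the strictly concave function $\Phi=F-\lambda w$ vanishes at both. Since $w$ decreases, $F(z_1)>F(z_2)$, and so $z_1+z_2>0$.

Put $W(z)=\big((z-z_1)(z_2-z)\big)_+$. For $z>0$ we have $W(z)\ge W(-z)$, with strict inequality where $W(z)>0$. Two integrations by parts therefore give
$$(z_2-z_1)\big(\Phi'(z_1)+\Phi'(z_2)\big)=\int_{-1}^1WF'''\,dz<0.$$
Thus $0<\Phi'(z_1)<|\Phi'(z_2)|$. Because $\rho'(z_j)=mc\,\Phi'(z_j)/F(z_j)$, it follows that $\rho'(z_1)<|\rho'(z_2)|$. Hence
$$\int_{-1}^{z_1(c)}\rho=\int_0^c\frac{v\,dv}{\rho'(z_1(v))}>\int_0^c\frac{v\,dv}{|\rho'(z_2(v))|}=\int_{z_2(c)}^1\rho.\tag{11}$$
Letting $c\uparrow\rho(z_0)$ gives $s(\frac12)\le z_0$.

So for $0<\tau<\frac12$ we have $s(\tau)=z_1(c)$ with $c=\rho(s(\tau))$. By (11), $z_1(c)<s(1-\tau)<z_2(c)$, and therefore $\rho(s(1-\tau))>\rho(s(\tau))$. By (10), the function $\Lambda(\tau)-\Lambda(1-\tau)$ is strictly concave on $[0,\frac12]$. It vanishes at both endpoints, which proves (i).

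(ii) Let $\Psi=(1+kr)\tau(1-\tau)-\Lambda$. Then
$$\Psi(0)=\Psi(1)=\Psi'(0)=0,\qquad\Psi'(1)=-2kr\le0,\qquad\Psi''=\frac1{\rho(s(\tau))}-2(1+kr).$$
Since $\rho$ is unimodal and vanishes at $\pm1$, there are $0<\tau_1\le\tau_2<1$ such that $\Psi$ is convex on $[0,\tau_1]$ and on $[\tau_2,1]$, and concave in between. The tangent lines at $0$ and $1$ show that $\Psi\ge0$ on the outer intervals. Concavity then gives $\Psi\ge0$ on the middle one. ∎

By (10), $\Lambda$ is strictly concave. Its maximum is $K(r)/(2n)$, attained where $s(\tau)=kr$. By (i), this $\tau$ is at most $\frac12$. This proves the comparison of $M$ with $K$ stated after Theorem 1.

## 4. Bounded maps

### Proof of Theorem 3

Let $\mathcal G$ be the set of measurable $\Omega$-valued functions $G(Q,\theta)$ with $\int G\,d\nu=b$. It does not depend on $\ell$. Put
$$Z_t(Q,\theta)=R(Q)\cos\theta+rt\,(Q-k).$$
We claim that
$$-\frac{1-r^2}{n}\,D_\ell=\Big\{\int GZ_t\,d\nu:\ G\in\mathcal G\Big\}.\tag{12}$$

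The harmonic maps $B\to\Omega$ are exactly the Poisson integrals of measurable $\Omega$-valued functions. So the left side of (12) is described by (8), with $g$ ranging over the $\Omega$-valued functions of $\mu$-mean $b$. Replacing $g$ by its conditional expectation given $y$ changes neither integral in (8), and keeps its values in $\Omega$. Thus we may let $g$ range over $\mathcal G$.

Write $\ell=(\cos\alpha,\sin\alpha)$. Lemma 5(a) gives
$$\eta\cdot\ell-krt=Z_t(Q,\theta-\alpha).$$
Both $\nu$ and $\mathcal G$ are invariant under translation of $\theta$, so (12) follows.

The theorem now follows from (12) and the identity $Z_t=\frac{1+t}2Z_1+\frac{1-t}2Z_{-1}$. ∎

### Proof of Theorem 1

*The scalar inequality.* Replacing $u$ by $-u$ if necessary, assume $a=u(x)\in[0,1)$. Take $\Omega=[-1,1]$ and $b=a$ above, and put
$$h(t)=\sup_{G\in\mathcal G}\int GZ_t\,d\nu.$$

We use the bathtub principle. Let $Z$ be a bounded random variable without atoms, and choose $c$ so that $G_*=\operatorname{sgn}(Z-c)$ has mean $a$. Then $G_*$ is the almost everywhere unique maximizer of $\int GZ$ among functions $|G|\le1$ of mean $a$. Indeed,
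$$\int(G_*-G)Z=\int(G_*-G)(Z-c)=\int|G_*-G|\,|Z-c|.$$

Each $Z_t$ is atomless, and $Z_{\pm1}$ has the law of $\pm(z-kr)$, where $z$ has density $\rho_r$. Therefore
$$h(1)=2\Lambda\Big(\frac{1-a}2\Big),\qquad h(-1)=2\Lambda\Big(\frac{1+a}2\Big).$$
Since $Z_t$ is affine in $t$, Lemma 6(i) gives
$$h(t)\le\tfrac{1+t}2h(1)+\tfrac{1-t}2h(-1)\le h(1)=\frac{M(r,a)}n.\tag{13}$$
Together with (12), this proves (3) for $Y=\mathbb R$.

By (8), equality is attained for $g=\operatorname{sgn}\big(\eta\cdot e-s(\frac{1-a}2)\big)$. The corresponding function is $u_a=1-2P[\mathbf 1_E]$, where $E$ is the cap centred at $e$ with $P[\mathbf 1_E](x)=\frac{1-a}2$. It satisfies $|u_a|<1$ in $B$.

*The equality case.* Let $r>0$. We show that the first inequality in (13) is strict for $|t|<1$. Otherwise the maximizer for $Z_t$ would also be the maximizer for both $Z_1$ and $Z_{-1}$. Then, for some $s_\pm\in(-1,1)$,
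$$\operatorname{sgn}\big(R(Q)\cos\theta+rQ-s_+\big)=\operatorname{sgn}\big(R(Q)\cos\theta-rQ-s_-\big)\qquad\nu\text{-a.e.}$$
Since $R(0)=1$, for all small $Q$ each side is positive on a nonempty proper arc centred at $\theta=0$. The two arcs coincide only if $s_+-rQ=s_-+rQ$. This holds for at most one $Q$, a contradiction.

Now suppose equality holds in (3), and take $\ell=-\nabla u(x)/|\nabla u(x)|$. By the strictness just proved and Lemma 6(i), either $t=1$, or $t=-1$ and $a=0$. In the second case replace $u$ by $-u$, so that $t=1$. Uniqueness in the bathtub principle, applied on $(S,\mu)$, now gives $u=u_a$.

*Banach space targets.* Regard $Y$ as a real space. For each $\varphi\in Y^*$ of norm one, the scalar case gives
$$|\varphi\circ Du(x)|\le\frac{M(r,|\varphi(u(x))|)}{1-r^2}.$$
For each $x'\in B$ choose $\varphi_{x'}$ of norm one with $\varphi_{x'}(u(x'))=\|u(x')\|$. Then
$$\varphi_x\big(u(x')-u(x)\big)\le\|u(x')\|-\|u(x)\|\le\varphi_{x'}\big(u(x')-u(x)\big).$$
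As $x'\to x$, we have $u(x')-u(x)=Du(x)(x'-x)+o(|x'-x|)$ in norm, and $\varphi_{x'}(u(x))\to\|u(x)\|$. Continuity of $M(r,\cdot)$ gives (3).

Finally, write $b=ab_0$ with $a=\|b\|$ and $\|b_0\|=1$. The map $u_ab_0$ takes the value $b$ at $x$ and gives equality. ∎

### Proof of Corollary 2

Put $\tau=(1-a)/2$ in Lemma 6(ii) and (iii) to obtain (4) and (5). Since $\Lambda'(0)=1+kr$,
$$\lim_{a\to1}\frac{M(r,a)}{1-a^2}=\frac{n(1+kr)}2=\frac{n+(n-2)r}2.$$
As (3) is attained for every $a$, the factor in (4) is best possible. ∎

## 5. Proof of Theorem 4

For $1\le q<\infty$ let $\beta\ge-m$ be as in (7), and put
$$N(s,t)=\Big(\int_S|\eta\cdot\ell-s|^q\,w^\beta\,d\sigma\Big)^{1/q}.$$
By rotational symmetry, this depends on $\ell$ only through $t$. By (6) and (7), for every real $\lambda$,
$$\|\partial_\ell P-\lambda P\|_q=C_0\,N\Big(krt-\frac{1-r^2}n\lambda,\ t\Big),\qquad C_0=\frac{n}{(1-r^2)^{1+(n-1)/p}}.\tag{14}$$

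### Part (a)

The best constant is $\|\partial_\ell P\|_q=C_0N(krt,t)$, which is even in $t$. It suffices to prove that $N(krt,t)^q$ is convex in $t$. The stated inequality is then the case $t=1$, and monotonicity for $p=1$ follows by letting $q\to\infty$.

On the unit disc put
$$d\sigma_j=\frac{(1-|y|^2)^{j-1}}{\Gamma(j)}\,dy\quad(j>0),\qquad X_t=ty_1+\sqrt{1-t^2}\,y_2-krt.$$
We show that $I(t)=\int\phi(X_t)\,w^\beta\,d\sigma_m$ is convex for every smooth convex $\phi$. Taking $\phi(s)=(s^2+\varepsilon)^{q/2}$ and letting $\varepsilon\to0$ then gives the claim.

For $V$ smooth on the closed disc, integration by parts gives
$$\int y_iV\,d\sigma_j=\frac12\int\partial_iV\,d\sigma_{j+1}.$$
For $|t|<1$ we have $\partial_tX_t=y_1-\frac{t}{\sqrt{1-t^2}}\,y_2-kr$. The operator $\partial_1-\frac t{\sqrt{1-t^2}}\,\partial_2$ annihilates $X_t$ and sends $w^b$ to $-2rb\,w^{b-1}$. Hence, for smooth $\psi$ and real $b$,
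$$\frac d{dt}\int\psi(X_t)\,w^b\,d\sigma_j=-r\int\psi'(X_t)\,\big(kw^b\,d\sigma_j+b\,w^{b-1}\,d\sigma_{j+1}\big).$$
This is a spherical analogue of the Gaussian interpolation formula. Applying it twice, and using $d\sigma_{j+1}=j^{-1}Qw\,d\sigma_j$, we get
$$I''(t)=r^2\int\phi''(X_t)\,H\,w^\beta\,d\sigma_m,\qquad H=k^2+\frac{2k\beta}mQ+\frac{\beta(\beta-1)}{m(m+1)}Q^2.$$

If $-m\le\beta\le0$, then
$$H=\Big(k+\frac\beta mQ\Big)^2-\frac{\beta(\beta+m)}{m^2(m+1)}Q^2\ge0.$$
For $\beta=-m$ this is the perfect square at the end of Liu's proof [L1].

If $\beta>0$, then $k=m/(m+1)$ and $2m\ge1\ge Q$ give
$$H=k^2+\frac{\beta Q\,(2m-Q+\beta Q)}{m(m+1)}>0.$$
So $I$ is convex on $(-1,1)$, and by continuity on $[-1,1]$.

*The half-space.* Consider $\{x\cdot e>0\}$, whose Poisson kernel is $P_+=c_n(x\cdot e)|x-\xi|^{-n}$. By translation and scaling, take $x=e$. The substitution
$$\eta=e-2\,\frac{e-\xi}{|e-\xi|^2}$$
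maps the boundary conformally onto $S\setminus\{e\}$, with dilation factor $|\eta-e|^2/2$. In this variable, $P_+$ is a constant multiple of $|\eta-e|^n$, and $\nabla_xP_+/P_+=\frac n2(\eta-ke)$.

Hence $\|\partial_\ell P_+\|_q^q$ is a constant multiple of $N(krt,t)^q$ evaluated at $r=1$. Convexity passes to the limit $r\uparrow1$ by dominated convergence, since $r|\eta-e|^2\le w\le4$ and $2\beta\ge2-n$. The case $p=1$ again follows by letting $q\to\infty$.

### Part (b)

Put $h(t)=\sup_{\mathcal A}\partial_\ell u(x)$. The set
$$\{(u(x),\partial_\ell u(x)):\ u=P[f],\ \|f\|_p\le1\}\subset\mathbb R^2$$
is convex, and it is compact because $p>1$. Its support function is $(\lambda_1,\lambda_2)\mapsto\|\lambda_1P+\lambda_2\partial_\ell P\|_q$. Its upper boundary is concave and upper semicontinuous, and so equals the infimum of its affine majorants. Thus
$$h(t)=\inf_{\lambda\in\mathbb R}\big(\|\partial_\ell P-\lambda P\|_q+\lambda a\big).\tag{15}$$
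The condition $p\ge\frac{2(n-1)}{n-2}$ is equivalent to $\beta\le0$.

*Sufficiency.* Let $\beta\le0$. Parametrize each circle in Lemma 5(b) as $ce+\varrho(\cos\theta,\sin\theta)$. After translating $\theta$, we obtain
$$N(s,t)=\|\varrho\cos\theta+ct-s\|_{L^q},$$
where the norm is taken with respect to a finite measure in $(c,\varrho,\theta)$ that does not depend on $(s,t)$. So $N$ is jointly convex.

By (14), the expression minimized in (15) is jointly convex in $(\lambda,t)$. Therefore $h$ is convex, and $h(t)\le\max\{h(1),h(-1)\}$, as required.

*Necessity.* Let $\beta>0$, so that $q>1$, and take $a=0$. Then $h(t)=C_0\inf_sN(s,t)$ and $h(-1)=h(1)$. Since $N(\cdot,0)$ is even and convex, $h(0)=C_0N(0,0)$. We show that $h(1)<h(0)$ for all small $r>0$.

Take $e=e_1$, and put $\delta=n+q$ and $A=\int|\eta_1|^q\,d\sigma$. The standard moment formula on the sphere gives
$$\int|\eta_1|^{q-2}d\sigma=\frac{\delta-2}{q-1}A,\qquad\int|\eta_1|^{q+2}d\sigma=\frac{q+1}\delta A,\qquad\int|\eta_2|^q\eta_1^2\,d\sigma=\frac A\delta.$$
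Uniformly on $S$,
$$w^\beta=1-2\beta r\eta_1+r^2\big(\beta+2\beta(\beta-1)\eta_1^2\big)+O(r^3).$$
The functions $s\mapsto\int|\eta_1-s|^q\eta_1^j\,d\sigma$, $j=0,1,2$, are $C^2$ near $0$. This is because $|z|^{q-2}$ is locally integrable and the density of $\eta_1$ is smooth near $0$. For $s=O(r)$ we therefore get
$$\frac{N(0,0)^q}A=1+\beta r^2+\frac{2\beta(\beta-1)}\delta r^2+o(r^2),$$
$$\frac{N(s,1)^q}A=1+\beta r^2+\frac{2\beta(\beta-1)(q+1)}\delta r^2+\frac{q(\delta-2)}2s^2+2q\beta rs+o(r^2).$$
With $s=-2\beta r/(\delta-2)$, this gives
$$\frac{N(s,1)^q-N(0,0)^q}{A}=-\frac{2q\beta\,(2\beta+\delta-2)}{\delta(\delta-2)}\,r^2+o(r^2),$$
which is negative for small $r>0$. Hence $h(\pm1)<h(0)$, and the identity in (b) fails. ∎
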